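# Five conjugates of a solvable subgroup of a symmetric group: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykalov proved that if $G$ is a solvable subgroup of an almost simple group $S$ with alternating socle, then $S$ has at least five regular orbits on $5$-tuples of cosets of $G$. We give a short proof of the full theorem, including the exceptional groups with socle $A_6$. It uses no induction, no computer calculation, no earlier result on base sizes, and nothing that depends on the classification of finite simple groups.

## 1. Introduction

Let $G$ be a core-free subgroup of a finite group $S$, and let $S$ act on the set $\Gamma$ of right cosets of $G$. A tuple $(Gx_1,\dots,Gx_k)\in\Gamma^k$ is *regular* if its stabilizer $G^{x_1}\cap\dots\cap G^{x_k}$ is trivial. Write $\operatorname{Reg}_G(S,k)$ for the number of $S$-orbits of regular $k$-tuples. The *base size* $b_G(S)$ is the least $k$ for which a regular $k$-tuple exists.

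**Theorem** (Baykalov [2]). *Let $S$ be an almost simple group with socle $A_n$, $n\ge5$, and let $G\le S$ be solvable. Then $\operatorname{Reg}_G(S,5)\ge5$. In particular, $b_G(S)\le5$.*

This is the alternating case of a conjecture of Vdovin [8, Problem 17.41(b)]. The count of five orbits is what his reduction to almost simple groups [10] requires. The bound $b_G(S)\le5$ is attained by $S_4\wr S_2<S_8$ (see [1]).

### Previous work

To my knowledge, [2] contains the only earlier proof of the full theorem. It treats primitive, imprimitive and intransitive subgroups separately, the last two by induction. Blocks of size $2$, $3$ and $4$ each need their own construction, as do orbits of each of these sizes. The proof also relies on:

- base size bounds for primitive maximal subgroups of $S_n$ and $A_n$ (see [5]), whose proof uses the classification of finite simple groups;
- Vdovin's lemma on regular orbits of wreath products [10];
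- a cited theorem on intersections of abelian subgroups;
- results on classical groups, to handle the socle $A_6\cong\mathrm{PSL}_2(9)$;
- GAP calculations in small degrees.

Sharper results are known for special subgroups. Burness [3] determined the base size when the solvable subgroup is maximal in an almost simple group. Morris and Spiga [9] determined it for stabilizers of uniform partitions. Anagnostopoulou-Merkouri and Burness [1] treated tuples of possibly non-conjugate subgroups that are primitive, or both solvable and maximal. They also treated arbitrary solvable subgroups for $n\le11$ by computer, and they refer to [2] for general $n$. The sporadic case of Vdovin's conjecture is due to Burness [4].

### What is new

The contribution of this paper is a proof that needs none of the five inputs listed above. It has three steps.

1. A commutator argument handles solvable primitive groups (Section 2).
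2. One construction handles imprimitive and intransitive groups together, using only even permutations. It gives four conjugates whose intersection is semiregular. Replacing one of them by a fifth gives an intersection with a fixed point (Section 3).
3. The difference between these two intersections forces five regular orbits, so no orbit representatives need to be listed or compared. A few more lines cover the exceptional automorphisms of $A_6$ (Section 4).

Two ideas are borrowed. Baykalov [2] obtains semiregular intersections by cyclically shifting a partition with blocks of equal size at most $4$, and Section 3 develops that idea. Taking a commutator with a permutation of small support is a classical device, which [2] applies to regular groups.

### Conventions and standard facts

Groups act on the right, and $H^x=x^{-1}Hx$. A permutation group is *semiregular* if none of its non-identity elements fixes a point. It *has a fixed point* if some point is fixed by all its elements. We use the simplicity of $A_n$ for $n\ge5$ and two textbook facts (see [6, 7]).

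**(F1)** A solvable primitive group has prime power degree $p^d$. It is a subgroup $V\rtimes R$ of $\mathrm{AGL}_d(p)$, where $V$ is the group of translations and $R\le\mathrm{GL}_d(p)$ is irreducible.

**(F2)** For $n\ge5$ we have $\operatorname{Aut}(A_n)=S_n$, except that $S_6$ has index $2$ in $\operatorname{Aut}(A_6)$. Conjugation by an element of $\operatorname{Aut}(A_6)\setminus S_6$ takes permutations of cycle type $(2,2,2)$ to transpositions, and those of type $(3,3)$ to $3$-cycles, and conversely.

We also need the following observation.

**(F3)** If $n\ge5$ and $L\le\operatorname{Aut}(A_n)$ is solvable, then the intersection $N$ of all $A_n$-conjugates of $L$ is trivial.

Indeed, $N\cap A_n$ is a solvable normal subgroup of $A_n$. So $[N,A_n]\le N\cap A_n=1$, and hence $N=1$.

## 2. Primitive groups

**Lemma 1.** *If $n\ge5$ and $H\le S_n$ is solvable and primitive, then some three $A_n$-conjugates of $H$ intersect trivially.*

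*Proof.* Suppose that every non-identity element of a group $L\le S_n$ moves at least $\mu$ points, and let $y\in S_n$ have support $Y$. Then

$$
g\in L\cap L^y\ \text{ and }\ |Y\cup Yg|<\mu\quad\Longrightarrow\quad gy=yg. \tag{1}
$$

This holds because $(yg^{-1}y^{-1})g=y(y^{-1})^g$ lies in $L$ and moves only points of $Y\cup Yg$.

Write $n=p^d$ and $H=V\rtimes R$ as in (F1).

**The case $n\ne5,8$.** Let $L=\mathrm{AGL}_d(p)$. A non-identity affine map fixes at most $n/p$ points, so we may take $\mu=n-n/p$.

If $p$ is odd, put $\ell=\max(d,2)$. If $p=2$, so that $d\ge4$, let $\ell$ be whichever of $d-1$ and $d$ is odd. Then

$$
d+1\le2\ell-1\qquad\text{and}\qquad 2\ell<\mu .
$$

For odd $p$, the second inequality follows from $4<p-1$ when $d=1$, and from $2d<2\cdot3^{d-1}$ when $d\ge2$. For $p=2$, it follows from $6<8$ when $d=4$, and from $2d<2^{d-1}$ when $d\ge5$.

Choose $\ell$-cycles $y,y'$ whose supports have exactly one common point and together contain an affine basis. By (1), any $g\in L\cap L^y\cap L^{y'}$ commutes with both cycles. It therefore fixes their common point, and hence every point of both supports. So $g$ fixes an affine basis, and $g=1$.

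If $\ell$ is odd, then $y,y'\in A_n$ and we are done. Otherwise $p$ is odd, and $L$ contains an odd permutation $a$, since multiplication by a generator of $\mathbb F_n^\times$ is an $(n-1)$-cycle. The even permutations $ay$ and $ay'$ give the same conjugates of $L$ as $y$ and $y'$.

**The cases $n=5,8$.** Let $y$ be a $3$-cycle with support $Y$. We find a solvable group $L\ge H$ such that $L\cap L^y$ has at most one subgroup of prime order. This suffices, since by (F3) a third $A_n$-conjugate of $L$ can be chosen not to contain that subgroup.

For $n=5$, take $L=\mathrm{AGL}_1(5)=N_{S_5}(V)$, of order $20$. Since $y\notin L$, the unique subgroup $V^y$ of order $5$ in $L^y$ differs from $V$. Thus $L\cap L^y$ embeds in $L/V\cong C_4$.

For $n=8$, a minimal normal subgroup of $R$ has prime power order. By irreducibility it fixes none of the seven nonzero vectors. It is therefore a Sylow $7$-subgroup of $\mathrm{GL}_3(2)$, and we may identify it with $\mathbb F_8^\times$. Its normalizer is $\Gamma\mathrm L_1(8)$, so

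$$
H\le L=\{v\mapsto av^{2^i}+b\ :\ a\in\mathbb F_8^\times,\ b\in\mathbb F_8,\ 0\le i\le2\}.
$$

This solvable group has order $8\cdot7\cdot3$, and $V$ is its only Sylow $2$-subgroup. A non-identity map $v\mapsto av^{2^i}$ fixes at most one nonzero vector, so we may take $\mu=6$ for $L$.

An involution in $L\cap L^y$ would lie in $V\cap V^y$. It would commute with $y$, by (1) applied to $V$ with $\mu=8$. An element of order $7$ in $L\cap L^y$ would have a power $g\ne1$ with $Y\cap Yg\ne\varnothing$, and this $g$ would commute with $y$ by (1). But neither a fixed-point-free involution nor a $7$-cycle on eight points stabilizes a $3$-set. Hence $|L\cap L^y|$ divides $3$. $\square$

## 3. The construction

**Proposition 2.** *Let $n\ge5$ and let $H\le S_n$ be solvable. There are $x_0,\dots,x_4\in A_n$ such that the groups $H_i=H^{x_i}$ satisfy:*

*(i) $H_0\cap H_1\cap H_2\cap H_3$ is semiregular;*

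*(ii) $H_0\cap H_1\cap H_2\cap H_4$ has a fixed point.*

*Proof.* The case $H=1$ is clear. If $H$ is primitive, Lemma 1 lets us arrange that $H_0\cap H_1\cap H_2=1$. So assume that $H$ is neither trivial nor primitive.

In each nontrivial orbit of $H$, choose a minimal block of size at least $2$, possibly the whole orbit, and take all its images under $H$. Add the fixed points of $H$ as singletons. This gives an $H$-invariant partition

$$
\mathcal P=\{B_1,\dots,B_m\},\qquad m\ge2,
$$

whose indices we read modulo $m$. Let $L_j$ be the solvable group induced on $B_j$ by its setwise stabilizer in $H$. By minimality, $L_j$ is primitive whenever $|B_j|\ge2$.

**Permutations within the parts.** Apply Lemma 1 on each part of size at least $5$, and use the identity on the other parts. This gives $y_1,y_2,y_3\in A_n$ that stabilize every part and satisfy

$$
L_j^{y_1}\cap L_j^{y_2}\cap L_j^{y_3}=1\qquad\text{whenever }|B_j|\ge5. \tag{2}
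$$

If $m$ is even, multiply all three on the right by the same transposition of two points in one part. This is possible since $H\ne1$, and it preserves (2). Put $y_4=y_1$. Each $y_i$ now has the same sign as an $m$-cycle.

**Cycles across the parts.** For $1\le i\le4$ and each $j$, choose a point $t_{i,j}\in B_j$. For now we require only that

$$
t_{1,j},\ t_{2,j},\ t_{3,j}\ \text{ are distinct whenever }|B_j|\ge3. \tag{3}
$$

Put $x_0=1$, and for $1\le i\le4$ put

$$
z_i=(t_{i,1}\ t_{i,2}\ \cdots\ t_{i,m}),\qquad x_i=y_iz_i\in A_n .
$$

Then $H_0=H$ preserves $\mathcal P$, and $H_i$ preserves the partition $\mathcal P_i$ with parts

$$
B_jz_i=(B_j\setminus\{t_{i,j}\})\cup\{t_{i,j+1}\}.
$$

For $1\le i\le4$, every $g\in H_0\cap H_i$ has the following two properties.

**(A)** *If $|B_j|\ge3$ and $B_jg=B_k$, then $g$ maps $t_{i,j}$ to $t_{i,k}$.*

Indeed, $\mathcal P_i$ cuts $B_j$ into two pieces, of which $\{t_{i,j}\}$ is the smaller. The corresponding statement holds for $B_k$.

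**(B)** *If $g$ fixes $t_{i,j}$, then it fixes $t_{i,j+1}$.*

If $|B_j|=1$, then $H$ fixes $t_{i,j}$, so $H_i$ fixes $t_{i,j}x_i=t_{i,j+1}$. Otherwise, $g$ stabilizes $B_j$ and hence the nonempty set $B_j\setminus\{t_{i,j}\}$. It therefore stabilizes the part $B_jz_i$ containing this set, and fixes the one remaining point $t_{i,j+1}$ of that part.

**Proof of (i).** Suppose that $g\in H_0\cap H_1\cap H_2\cap H_3$ fixes a point, say in $B_j$. Then $g$ stabilizes $B_j$ and fixes $t_{1,j},t_{2,j},t_{3,j}$. This is clear if $|B_j|\le2$, and follows from (A) otherwise. By (B), $g$ fixes $t_{i,k}$ for all $i\le3$ and all $k$. Thus $g$ stabilizes every part. By (3), it acts trivially on every part of size at most $4$.

For $i=1,2,3$, the element $g$ fixes the support of $z_i$ pointwise, so it commutes with $z_i$. Since $g\in H^{y_iz_i}$, this gives $g\in H^{y_i}$. The restriction of $g$ to $B_k$ therefore lies in $L_k^{y_1}\cap L_k^{y_2}\cap L_k^{y_3}$. By (2), this restriction is trivial when $|B_k|\ge5$. Hence $g=1$.

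**Proof of (ii).** We use the remaining freedom in choosing the points $t_{i,j}$. If some part is a singleton, then $H_0$ already has a fixed point. So assume that every part has size at least $2$.

Suppose that some part has size at least $3$, and number the parts so that it is $B_1$. Choose $t_{4,1}=t_{1,1}$, and $t_{4,j}\ne t_{1,j}$ for all $j\ne1$. If $g\in H_0\cap H_1\cap H_4$ and $B_1g=B_k$, then (A) gives

$$
t_{1,k}=t_{1,1}\,g=t_{4,1}\,g=t_{4,k}.
$$

So $k=1$, and $g$ fixes $t_{1,1}$.

Otherwise all parts have size $2$, and $m\ge3$. Condition (3) is now vacuous. Choose the points so that

$$
t_{2,j}=t_{1,j}\iff j\in\{1,2\},\qquad\quad t_{4,j}=t_{1,j}\iff j\in\{2,3\}.
$$

Each part $B_jz_i$ consists of one point of $B_j$ and one point of $B_{j+1}$. Since $m\ge3$, the only common part of $\mathcal P_1$ and $\mathcal P_2$ is $B_1z_1$. Likewise, the only common part of $\mathcal P_1$ and $\mathcal P_4$ is $B_2z_1$.

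Every $g\in H_0\cap H_1\cap H_2\cap H_4$ stabilizes these two sets. It therefore stabilizes $B_2$, the only part of $\mathcal P$ meeting both. So it fixes the single point $t_{1,2}$ of $B_1z_1\cap B_2$. $\square$

## 4. Proof of the Theorem

We have $A_n\le S\le\operatorname{Aut}(A_n)$, and $S$ acts faithfully on $\Gamma$ by (F3). If $G=1$, there are $|S|^4$ regular orbits on $\Gamma^5$. So let $G\ne1$, and suppose for a contradiction that there are at most four.

Permuting the five coordinates commutes with the action of $S$. Hence the alternating group on the coordinates permutes the regular orbits. It fixes each of them, since every homomorphism $A_5\to S_4$ is trivial. Thus, for each regular tuple $(\omega_0,\dots,\omega_4)$ and each even permutation $\pi$ of $\{0,\dots,4\}$, there is $s\in S$ with

$$
\omega_is=\omega_{i\pi}\qquad(0\le i\le4). \tag{4}
$$

This has two consequences.

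- *The entries of a regular $5$-tuple are distinct.* If two were equal, then all five would be equal, by (4) and the $2$-transitivity of $A_5$. This would give $G=1$. In particular, no four conjugates of $G$ intersect trivially.
- *If $\pi$ is a $3$-cycle, then $s$ has order $3$ and lies in $A_n$.* Indeed, $s\ne1$ because the entries are distinct, and $s^3=1$ because the tuple is regular. By (F2), $S/A_n$ is a $2$-group.

Apply Proposition 2 to $H=G\cap S_n$. Put $\omega_i=Gx_i$ and $G_i=G^{x_i}$, so that $G_i\cap S_n=H_i$. Let

$$
D=G_0\cap G_1\cap G_2\cap G_3 .
$$

Then $D\ne1$, and $D\cap S_n$ is semiregular by Proposition 2(i).

**Case 1: $D\le S_n$.** The group $D$ is semiregular, while $E=H_0\cap H_1\cap H_2\cap H_4$ has a fixed point. Hence $D\cap G_4=D\cap E=1$, and $(\omega_0,\dots,\omega_4)$ is regular.

Applying (4) with $\pi=(0\ 4\ 3)$ gives $s\in A_n$ such that

$$
D^s=G_0\cap G_1\cap G_2\cap G_4 .
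$$

Since $D^s\le S_n$, it follows that $D^s=E$. So $E$ is a nontrivial semiregular group with a fixed point, a contradiction.

**Case 2: $D\not\le S_n$.** Then $n=6$. Choose $u\in D\setminus S_6$. It normalizes the semiregular group $D\cap S_6$. An element of prime order in that group would have cycle type $(2,2,2)$ or $(3,3)$, and by (F2) its conjugate under $u$ would fix a point. Hence $D\cap S_6=1$, and $D=\langle u\rangle$ has order $2$.

Replace $\omega_4$ by any point of $\Gamma$ moved by $u$. The resulting tuple is regular. Applying (4) with $\pi=(0\ 1\ 2)$ gives an element $s\in A_6$ of order $3$ that normalizes $D$, and so commutes with $u$. But by (F2), conjugation by $u$ changes the cycle type of every element of order $3$. This is again a contradiction.

Therefore $\operatorname{Reg}_G(S,5)\ge5$. $\blacksquare$

## References

1. M. Anagnostopoulou-Merkouri and T. C. Burness, *On the regularity number of a finite group and other base-related invariants*, J. London Math. Soc. **110** (2024); arXiv:2405.15300.
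2. A. A. Baykalov (Baikalov), *Intersection of conjugate solvable subgroups in symmetric groups*, Algebra and Logic **56** (2017), 87–97; arXiv:1701.04231.
3. T. C. Burness, *Base sizes for primitive groups with soluble stabilisers*, Algebra Number Theory **15** (2021), 1755–1807.
4. T. C. Burness, *On soluble subgroups of sporadic groups*, Israel J. Math. **254** (2023), 313–340.
5. T. C. Burness, R. M. Guralnick and J. Saxl, *On base sizes for symmetric groups*, Bull. London Math. Soc. **43** (2011), 386–391.
6. J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.
7. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
8. E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory: The Kourovka Notebook*, arXiv:1401.0300.
9. J. Morris and P. Spiga, *On the base size of the symmetric and the alternating group acting on partitions*, J. Algebra **587** (2021), 569–593; arXiv:2102.10428.
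10. E. P. Vdovin, *On the base size of a transitive group with solvable point stabilizer*, J. Algebra Appl. **11** (2012), 1250015.
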